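\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Resistance Resonance in Coupled Quantum Wells: the Line Shape with Electron--Electron Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the resistance resonance of two tunnel-coupled quantum wells from a kinetic equation with the full electron--electron collision integral. For any collision amplitude that is symmetric between the wells, the resistance lies between two explicit Lorentzians. For the screened Coulomb interaction at high density this yields a closed formula, whose error is at most $(\pi-3)/(\pi+3)\approx2.3\%$ of the full resonance amplitude. The rate that broadens the resonance differs from the quasiparticle decay rate, and we calculate it. With the collision integral taken to logarithmic accuracy, we obtain the resistance and the Hall coefficient exactly in any classical magnetic field.
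\end{abstract}

\maketitle

Two quantum wells (QW's) of different mobility, contacted in parallel, show a resistance resonance (RR) when a gate aligns their levels \cite{Palevski}. Away from alignment the cleaner well shunts the other. At alignment tunneling makes the two wells drift together, and the shunt is lost. Let $\tau_i^{tr}$ be the transport times, $n$ the total density, and
$$
\Gamma=\frac1{2\tau_1^{tr}}+\frac1{2\tau_2^{tr}},\qquad
\Gamma'=\frac1{2\tau_1^{tr}}-\frac1{2\tau_2^{tr}},\qquad
A=\frac{(\tau_1^{tr}-\tau_2^{tr})^2}{4\tau_1^{tr}\tau_2^{tr}} .
$$
If the relative drift of the wells relaxes at an additional rate $X$, the resistance is
\begin{equation}
{\cal R}(X)=\frac{m}{ne^2}\left[\Gamma-\frac{\Gamma'^2}{\Gamma+X}\right]
=R_{off}\left[1+A\frac{X}{\Gamma+X}\right].
\label{RX}
\end{equation}
The line shape of Berk, Kamenev, Palevski, Pfeiffer and West \cite{Berk94} is Eq.~(\ref{RX}) with $X=\Delta^2\tau^{-1}/(\delta^2+\tau^{-2})$. Here $\Delta$ is the tunneling gap, $\delta$ is the detuning of the levels, $\tau$ is the small angle scattering time, and $\hbar=k_B=1$. The elastic problem was also treated by Vasko and Raichev \cite{Vasko}.

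The authors of Ref.~\cite{Berk94} saw the RR widen with temperature. They conjectured that the electron--electron (e--e) scattering rate simply adds to $\tau^{-1}$, and left the derivation open. Later measurements compared the width with single-particle e--e rates \cite{Berk95,Slutzky}. For perpendicular tunneling the width has been computed from the quasiparticle lifetime, to lowest order in $\Delta$ and without interwell interaction \cite{JM}. It is also known that the interwell pseudospin resonance is damped by the difference between the intrawell and interwell interactions \cite{Abedinpour}, and that drag and tunneling both transfer momentum between the wells \cite{Raichev}. Exact solutions of the Fermi-liquid kinetic equation with impurities exist for one or two bands without interband coherence \cite{Bennett,Lee}. We know of no solution that contains coherent tunneling, unequal mobilities and e--e collisions together.

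In this letter we give such a solution. Our findings are: (i) the RR is enclosed between two Lorentzians, Eq.~(\ref{bounds}); (ii) for the Coulomb interaction the conjectured additivity holds within a universal error bound, once drag is included, Eq.~(\ref{main}); (iii) the added rate is not the quasiparticle rate, and can be much smaller, Eq.~(\ref{rates}); (iv) to logarithmic accuracy in the collision integral, the whole resistivity tensor is an explicit matrix continued fraction, Eq.~(\ref{ladder}).

We begin with the model. With Pauli matrices $\sigma_j$ acting on the well index,
\begin{equation}
H=\sum_a\left[\frac{({\bf p}_a-e{\bf A})^2}{2m}
+\frac{\delta\,\sigma_z^a+\Delta\,\sigma_x^a}{2}+\hat U({\bf r}_a)\right]
+\sum_{a<b}\left[v_+(r_{ab})+v_-(r_{ab})\,\sigma_z^a\sigma_z^b\right].
\label{ham}
\end{equation}
The intrawell and interwell interactions are $v_+\pm v_-$. The disorder $\hat U=\diag(U_1,U_2)$ is weak and statistically isotropic. It may have any range, and may be correlated between the wells. We work in the clean limit, for which the conjecture was made:
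\begin{equation}
\tau_i^{-1},\ \Delta,\ |\delta|,\ \omega_c\ \ll\ T\ \ll\ \epsilon_F ,
\label{regime}
\end{equation}
where $\tau_i^{-1}$ are the full elastic rates and $\omega_c=eB/m$ in a perpendicular field $B$. The ratios of the quantities on the left, to each other and to the e--e rates, are arbitrary.

In this regime transport obeys the Landau--Silin equation for the quasiparticle density matrix \cite{Silin}, with golden rule collision integrals evaluated at $\Delta=\delta=B=0$. That equation is our starting point, so interference corrections and terms of relative order $T/\epsilon_F$ are omitted. In a stationary uniform state the precession, the Lorentz force, the collisions and the current involve only the deviation from local equilibrium. The Landau function then drops out, except that $m$, $\Delta$ and $\delta$ take their renormalized values.

For an electric field $E(\hat{\bf x}+i\hat{\bf y})$ we write this deviation as $evE(-\partial f/\partial\xi)\phi_{\bf p}$, with
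$$
\phi_{\bf p}=e^{i\theta}\left[g_0(x)+g_z(x)\sigma_z+g_y(x)\sigma_y+g_x(x)\sigma_x\right].
$$
Here $v$ is the Fermi velocity, $\theta$ is the direction of ${\bf p}$, $f$ is the Fermi function, and $x=\xi/T$ measures the energy from the Fermi level. The golden rule expresses the relaxation of a one-body observable through the square of its commutator with the perturbation. In the scalar product $(\phi,\phi)=\sum_{\bf p}f(1-f)\Tr|\phi_{\bf p}|^2$, the collision operator $I$ therefore has the quadratic form
\begin{align}
(\phi,I\phi)&=\pi{\sum_{\bf pp'}}'f(1-f)\,\overline{\Tr|\hat U\phi_{\bf p}-\phi_{\bf p'}\hat U|^2}
+\frac\pi4{\sum_{1234}}'f_1f_2(1-f_3)(1-f_4)\Tr|C|^2,\nonumber\\
C&=M(\phi_1\otimes1+1\otimes\phi_2)-(\phi_3\otimes1+1\otimes\phi_4)M .
\label{form}
\end{align}
Primed sums contain the energy delta function, $|C|^2=C^\dagger C$, and the bar is the disorder average. The matrix $M$ is the antisymmetrized, momentum conserving amplitude of the collision $12\to34$. Similar matrix collision integrals are used for spin relaxation \cite{Glazov}.

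The impurity term relaxes $g_0\pm g_z$ at the rates $1/\tau^{tr}_{1,2}$. It relaxes $g_x$ and $g_y$ at the rate
\begin{equation}
\frac1\tau=\frac m2\oint\frac{d\vartheta}{2\pi}\,\overline{|U_1-U_2e^{i\vartheta}|^2},
\end{equation}
where $\vartheta$ is the scattering angle. For uncorrelated wells this is $1/2\tau_1+1/2\tau_2$, as in Ref.~\cite{Berk94}. The cross term is the disorder vertex correction known from tunneling \cite{ZM}. We take all three rates to be positive.

The e--e term is invariant under pseudospin rotations about $z$ and under exchange of the wells. Hence it does not mix the four components, and acts on ${\bf g}=(g_0,g_z,g_y,g_x)$ as $L=\diag(L_0,L_z,L_\perp,L_\perp)$. Each $L_j$ is a real, symmetric, nonnegative operator in the scalar product
$$
(g,h)=\langle g^*h\rangle,\qquad \langle g\rangle=\int\frac{g(x)\,dx}{4\cosh^2(x/2)} .
$$
Momentum conservation gives $L_01=0$. Adding the precession $\frac i2[\delta\sigma_z+\Delta\sigma_x,\phi]$ and the Lorentz term, we obtain
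\begin{equation}
(K+L){\bf g}={\bf b},\qquad
K=i\omega_c+\begin{pmatrix}
\Gamma&\Gamma'&0&0\\ \Gamma'&\Gamma&-\Delta&0\\
0&\Delta&\tau^{-1}&-\delta\\ 0&0&\delta&\tau^{-1}
\end{pmatrix},\qquad
R+iR_HB=\frac{m}{ne^2\langle g_0\rangle},
\label{kin}
\end{equation}
with ${\bf b}=(1,0,0,0)$. The difficulty is that $K$ and $L$ do not commute.

We first bound the resistance at $B=0$, with no further approximation. For a positive operator $P$ define the arithmetic mean $\bar P=(1,P1)$ and the harmonic mean $\tilde P=1/(1,P^{-1}1)$. The Cauchy--Schwarz inequality gives
\begin{equation}
(g,Pg)\ge\tilde P\,|\langle g\rangle|^2,
\label{CS}
\end{equation}
with equality for $g=P^{-1}1$. Thus $\tilde P\le\bar P$, and the harmonic mean of a sum is at least the sum of the harmonic means. We write
$$
\gamma_j=\bar L_j,\qquad \tilde\gamma_j=\tilde L_j,\qquad D=\tau^{-1}+L_\perp .
$$
The last two rows of Eq.~(\ref{kin}) give $g_x=-\delta D^{-1}g_y$ and $g_y=-\Delta(D+\delta^2D^{-1})^{-1}g_z$. The remaining problem for $(g_0,g_z)$ has the symmetric positive operator
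\begin{equation}
N=\begin{pmatrix}\Gamma+L_0&\Gamma'\\ \Gamma'&\Gamma+L_z+W\end{pmatrix},\qquad
W=\frac{\Delta^2}{D+\delta^2D^{-1}} .
\label{N}
\end{equation}
Consequently $\langle g_0\rangle=\max_{\bf h}\,[2\langle h_0\rangle-({\bf h},N{\bf h})]$ over real pairs ${\bf h}=(h_0,h_z)$. This is the usual variational principle of transport theory \cite{JSW}.

Constant trial functions give $R\le{\cal R}(\gamma_z+\bar W)$. For any real $c$,
$$
\frac1{D+\delta^2D^{-1}}\le\frac{c^2}{D}+\frac{(1-c)^2D}{\delta^2}.
$$
Averaging and minimizing over $c$ yields $\bar W\le\Delta^2/(\tilde D+\delta^2/\bar D)$, which is an equality at $\delta=0$.

For the opposite bound, drop $L_0\ge0$ from $N$ and apply Eq.~(\ref{CS}) to $L_z$ and to $W$. This lowers $N$, and replaces $L_z+W$ by $\tilde\gamma_z+\tilde W$ times the projector on constants. The new problem has a constant solution, so $R\ge{\cal R}(\tilde\gamma_z+\tilde W)$. By Eq.~(\ref{N}), $\tilde W=\Delta^2/(\bar D+\delta^2/\tilde D)$. We have proved, for an arbitrary amplitude $M$ with the symmetry of Eq.~(\ref{ham}),
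\begin{equation}
{\cal R}\!\left(\tilde\gamma_z+\frac{\Delta^2\tilde D}{\delta^2+\bar D\tilde D}\right)
\le R\le
{\cal R}\!\left(\gamma_z+\frac{\Delta^2\bar D}{\delta^2+\bar D\tilde D}\right).
\label{bounds}
\end{equation}
Without collisions both sides reduce to the line shape of Ref.~\cite{Berk94}.

Suppose that $\gamma_j\le r\tilde\gamma_j$ for $j=z,\perp$. Then $\tilde D\ge\tau^{-1}+\tilde\gamma_\perp\ge\bar D/r$. Both arguments in Eq.~(\ref{bounds}) therefore lie between $X_0/r$ and $rX_0$, where
\begin{equation}
X_0=\gamma_z+\frac{\Delta^2(\tau^{-1}+\gamma_\perp)}{\delta^2+(\tau^{-1}+\gamma_\perp)^2}.
\label{X0}
\end{equation}

We now show that $r=\pi^2/9$ is admissible for the Coulomb interaction. Take thin wells a distance $d$ apart, each with density of states $\nu=m/\pi$ and screening wave number $\kappa$. We work to leading order in $\kappa/k_F$ at fixed $\kappa d$, with $T\ll v\kappa,\,v/d$. The random phase approximation then applies, the scattering angles are small, and interference between direct and exchange scattering is negligible. The direct amplitude is $V_++V_-\sigma_z\otimes\sigma_z$, with
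\begin{equation}
\frac1{2\nu V_\pm}=\frac1{\eta_\pm(q)}+\frac{is}{\sqrt{1-s^2}},\qquad
\frac1{\eta_\pm(q)}=1+\frac{q}{\kappa(1\pm e^{-qd})},\qquad s=\frac{\omega}{vq},
\label{RPA}
\end{equation}
for momentum transfer $q$ and energy transfer $\omega$. It follows that $|V_+|\ge|V_-|$ and $|V_++V_-|\ge|V_+-V_-|$.

Put $\psi_i=g(x_i)e^{i\theta_i}$ with real $g$, and let $\alpha=\psi_1-\psi_3$, $\beta=\psi_2-\psi_4$. For $\phi=\psi\sigma_z$ and $\phi=\psi\sigma_x$, the traces over the well indices are
\begin{align}
\tfrac14\Tr|C_z|^2&=\tfrac12|V_++V_-|^2|\alpha+\beta|^2+\tfrac12|V_+-V_-|^2|\alpha-\beta|^2,\nonumber\\
\tfrac14\Tr|C_\perp|^2&=|V_+|^2\left(|\alpha|^2+|\beta|^2\right)
+|V_-|^2\left(|\psi_1+\psi_3|^2+|\psi_2+\psi_4|^2\right).
\label{traces}
\end{align}
The plus signs in the last bracket arise because $\sigma_x$ anticommutes with $\sigma_z$. The first line is at least $|V_+-V_-|^2(|\alpha|^2+|\beta|^2)$. In this expression and in the second line, the products $g(x_1)g(x_3)$ and $g(x_2)g(x_4)$ have nonpositive coefficients, since $\cos\vartheta\ge0$. Bounding each product by half the sum of squares gives
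\begin{gather*}
\tfrac14\Tr|C_j|^2\ge w_j\sum_{i=1}^4g(x_i)^2,\\
w_z=|V_+-V_-|^2(1-\cos\vartheta),\qquad
w_\perp=|V_+|^2(1-\cos\vartheta)+|V_-|^2(1+\cos\vartheta),
\end{gather*}
with equality for $g=1$.

Let $\Lambda_j(x)$ be the golden rule decay rate of a quasiparticle, with the usual weight $|V_+|^2+|V_-|^2$ replaced by $w_j$. We have shown that $(g,L_jg)\ge\langle\Lambda_jg^2\rangle$ and $\gamma_j=\langle\Lambda_j\rangle$. Hence
\begin{equation}
\gamma_j/\tilde\gamma_j\le\langle\Lambda_j\rangle\langle\Lambda_j^{-1}\rangle .
\label{ratio}
\end{equation}
The polarization operator of the two wells has imaginary part $2\nu s/\sqrt{1-s^2}$. With $n_B$ the Bose function,
$$
\Lambda_j=2\int\!\frac{d^2q\,d\omega}{(2\pi)^2}\,\delta(\omega-{\bf v\cdot q})\,
w_j\,\frac{2\nu s}{\sqrt{1-s^2}}\,[n_B(\omega)+f(\omega-\xi)] .
$$
Integrating over the direction of ${\bf q}$ and combining $\omega=\pm yT$, we get
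\begin{gather}
\Lambda_j(x)=\frac{T^2}{4\pi\epsilon_F}\int_0^\infty dy\,J_j(yT)\,Q(x,y),\qquad
Q=y\coth\frac y2\;\frac{1+\cosh x}{\cosh x+\cosh y},\label{Lam}\\
J_j(\omega)=4\nu^2\int_{\omega/v}^\infty\frac{dq}{q}\,\frac{w_j}{1-s^2}.\nonumber
\end{gather}
To leading order, with $1-\cos\vartheta=q^2/2k_F^2$,
\begin{equation}
J_z=\int_0^\infty\frac{q\,dq}{2k_F^2}(\eta_+-\eta_-)^2,\qquad
J_\perp=2\int_0^1\frac{ds}{s}\,\frac{\eta_-^2}{1-s^2+\eta_-^2s^2}\bigg|_{q=\omega/vs}.
\label{J}
\end{equation}
The first is independent of $\omega$. The second decreases with $\omega$, because its integrand grows with $\eta_-$ and $\eta_-(q)$ decreases.

This monotonicity is all that we need. For $|x|>|x'|$, the ratio $Q(x,y)/Q(x',y)$ is at least one and increases with $y$. Its average with weight $J_j(yT)Q(x',y)$ is $\rho=\Lambda_j(x)/\Lambda_j(x')$. By Chebyshev's integral inequality, a nonincreasing factor in the weight can only lower the average of an increasing function. Since $\int_0^\infty Q\,dy=(\pi^2+x^2)/2$,
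$$
1\le\rho\le\frac{\pi^2+x^2}{\pi^2+x'^2}.
$$
The right side of Eq.~(\ref{ratio}) is the average of $(\rho+1/\rho)/2$ over $x$ and $x'$, and this function increases for $\rho\ge1$. Therefore
$$
\frac{\gamma_j}{\tilde\gamma_j}\le\langle\pi^2+x^2\rangle\left\langle\frac1{\pi^2+x^2}\right\rangle
=\frac{4\pi^2}{3}\cdot\frac1{12}=\frac{\pi^2}{9}.
$$
Changing $X$ by a factor $r$ changes $X/(\Gamma+X)$ by at most $(\sqrt r-1)/(\sqrt r+1)$. We arrive at the line shape
\begin{equation}
R=R_{off}\left[1+A\left(\frac{X_0}{\Gamma+X_0}+\varepsilon\right)\right],\qquad
|\varepsilon|\le\frac{\pi-3}{\pi+3}\approx0.023,
\label{main}
\end{equation}
with $X_0$ from Eq.~(\ref{X0}). The bound is uniform in the detuning, the tunneling gap, the disorder and the collision rates. It does not require any logarithm to be large.

It remains to evaluate the two rates. Let $\eta=\eta_-(0)=\kappa d/(1+\kappa d)$, and define $q_0$ by $\int_q^\infty\eta_-^2(q')\,dq'/q'\simeq\eta^2\ln(q_0/q)$ as $q\to0$. In Eq.~(\ref{J}) the region $s\sim1$ adds $\ln(1/\eta)$ to this logarithm, so $J_\perp=2\eta^2\ln(q_0v/\eta\omega)$. Using $\langle Q\rangle=y^2/2\sinh^2(y/2)$, we find
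\begin{equation}
\gamma_\perp=\frac\pi3\left(\frac{\kappa d}{1+\kappa d}\right)^{2}\frac{T^2}{\epsilon_F}
\left[\ln\frac{q_0v}{\eta T}-c_0\right],\qquad
\gamma_z=\frac\pi6\,\frac{T^2}{\epsilon_F}\,J_z .
\label{rates}
\end{equation}
Here $c_0=\frac32-\gamma_E+\zeta'(2)/\zeta(2)\approx0.35$, and $\gamma_E$ is Euler's constant. For $\kappa d\gg1$ one has $\gamma_z=\pi\zeta(3)T^2/[8\epsilon_F(\kappa d)^2(k_Fd)^2]$. This is twice the known Coulomb drag rate \cite{Jauho}, as it must be for the relative drift. Drag is weak, but it competes with $\Gamma$, and it raises the resistance even far from the resonance.

The decay rate $\gamma_F$ of a quasiparticle at the Fermi level follows from Eq.~(\ref{Lam}) with $w=|V_+|^2+|V_-|^2$. To logarithmic accuracy,
\begin{equation}
\gamma_F=\frac\pi8(1+\eta^2)\frac{T^2}{\epsilon_F}\ln\frac{v\kappa}{T},\qquad
\frac{\gamma_\perp}{\gamma_F}=\frac{8\eta^2}{3(1+\eta^2)} .
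\label{compare}
\end{equation}
At $\eta=1$, $\gamma_F$ agrees with the forward scattering result for one well \cite{JM}. The ratio takes every value between $0$ and $4/3$ as $\kappa d$ varies, so the RR does not in general measure the quasiparticle lifetime. The reason is visible in $w_\perp$. A long-wavelength fluctuation common to both wells scatters the electron, but leaves the relative phase of its two components intact.

We turn to the exact solution of Eq.~(\ref{kin}), including the magnetic field. We make the standard separation of Fermi-liquid theory, in which the angular integrals in the e--e term of Eq.~(\ref{form}) do not depend on the four energies. In two dimensions this holds to logarithmic accuracy, because the energies enter only through the cutoff of a logarithm, as in $J_\perp$. The amplitude $M$ is again arbitrary.

The form is invariant under reversal of all energies, so the constant source excites only even functions of $x$. After $x_{3,4}\to-x_{3,4}$, the thermal weight becomes $\delta(\sum_ix_i)\prod_i[2\cosh(x_i/2)]^{-1}$, which is symmetric in the four energies. The terms $g(x_i)^2$ then give $\gamma_F\langle(1+x^2/\pi^2)g^2\rangle$ in every channel, since $\sigma_j^2=1$. All the cross terms $g(x_i)g(x_k)$ are multiples of one convolution integral. Following Ref.~\cite{Brooker}, set
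$$
u(k)=\int\frac{dx}{\pi}\,\frac{e^{ikx/\pi}g(x)}{2\cosh(x/2)} .
$$
Then $g=1$ corresponds to $u=\sech k$. Also $(g,g)=\frac12\int u^2dk$ and, with some constants $c_j$,
\begin{equation}
(g,L_jg)=\frac12\int dk\left[\gamma_F(u'^2+u^2)-c_ju^2\sech^2k\right].
\label{PT}
\end{equation}

The eigenfunctions normally used for this form depend on the impurity rate \cite{Bennett,Lee}, whose place is taken here by the matrix $K$. We use a basis that does not depend on it. Substitute $u=F(t)\sech k$ with $t=\tanh k$. An integration by parts gives
$$
(g,g)=\frac12\int_{-1}^1F^2dt,\qquad
(g,L_jg)=\frac12\int_{-1}^1\left[\gamma_F(1-t^2)^2F'^2+\tfrac32\gamma_j(1-t^2)F^2\right]dt,
$$
where the last coefficient is fixed by $F=1$. Now expand in Legendre polynomials,
$$
F=\sum_{l\ {\rm even}}(2l+1)a_lP_l=\sum_{l\ {\rm odd}}(a_{l-1}-a_{l+1})P_l' .
$$
The first expansion gives $\langle g\rangle=a_0$ and $(g,g)=\sum(2l+1)a_l^2$. The second diagonalizes every $L_j$ at once, because the $P_l'$ are orthogonal with weight $1-t^2$ and the $P_l''$ with weight $(1-t^2)^2$. Collecting the four components into vectors ${\bf a}_l$, we have
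\begin{gather}
({\bf g},L{\bf g})=\sum_{l\ {\rm odd}}({\bf a}_{l-1}-{\bf a}_{l+1})^\dagger\,Y_l\,({\bf a}_{l-1}-{\bf a}_{l+1}),\nonumber\\
Y_l=\frac{l(l+1)}{2l+1}\left[(l-1)(l+2)\gamma_F+\tfrac32\diag(0,\gamma_z,\gamma_\perp,\gamma_\perp)\right].
\label{Y}
\end{gather}
Equation (\ref{kin}) becomes the equation of a ladder network,
$$
(2l+1)K{\bf a}_l+Y_{l+1}({\bf a}_l-{\bf a}_{l+2})+Y_{l-1}({\bf a}_l-{\bf a}_{l-2})=\delta_{l0}{\bf b},
$$
for even $l$, with $Y_{-1}=0$. Define $4\times4$ matrices $Z_l$ by $Z_0{\bf a}_0={\bf b}$ and $Z_l{\bf a}_l=Y_{l-1}({\bf a}_{l-2}-{\bf a}_l)$. Then ${\bf a}_{l+2}=(Y_{l+1}+Z_{l+2})^{-1}Y_{l+1}{\bf a}_l$, and the result is
\begin{equation}
R+iR_HB=\frac{m}{ne^2\,(Z_0^{-1})_{00}},\qquad
Z_l=(2l+1)K+Z_{l+2}\,(Y_{l+1}+Z_{l+2})^{-1}\,Y_{l+1}.
\label{ladder}
\end{equation}
The collisions enter through only three numbers, $\gamma_F$, $\gamma_z$ and $\gamma_\perp$.

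The continued fraction converges for all values of the parameters. Ending it at some $l$ with $Z_l=(2l+1)K+Y_{l+1}$ is the Galerkin approximation in even polynomials $F$ of degree at most $l$. The Hermitian part of $K$ is positive definite and $L\ge0$. Together with Eq.~(\ref{PT}), this makes the form of $K+L$ bounded and coercive in the norm $\int(|u'|^2+|u|^2)dk$. By C\'ea's lemma \cite{Ciarlet}, Galerkin solutions for such a form converge if the trial functions are dense. The functions $u_l=P_l'(t)\sech k$ obey $u_l-u_l''=l(l+1)u_l\sech^2k$. An even function orthogonal to all of them in this norm has $\int(1-t^2)FP_l'\,dt=0$ for every odd $l$, and so vanishes. This proves density.

Equation (\ref{Y}) also extends the bound (\ref{main}). Maximizing $2a_0-(g,L_jg)$ gives $1/\tilde\gamma_j=\sum_{l\ {\rm odd}}1/(Y_l)_{jj}$. Thus $\gamma_j/\tilde\gamma_j$ increases with $\gamma_j/\gamma_F$, and at $\gamma_j=4\gamma_F/3$ it equals
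$$
\frac43\sum_{l\ {\rm odd}}\frac{2l+1}{l^2(l+1)^2}=\frac{\pi^2}{9}.
$$
To logarithmic accuracy, Eq.~(\ref{main}) therefore holds for every interaction in which $\gamma_z$ and $\gamma_\perp$ do not exceed the thermally averaged quasiparticle rate $4\gamma_F/3$.

The constant in Eq.~(\ref{main}) cannot be reduced. Take $\eta\to1$, negligible drag and a large logarithm, so that $\gamma_\perp=4\gamma_F/3$. Let $\Gamma,\tau^{-1},\Delta\ll\gamma_F$. Both $L_0$ and $L_z$ become $\gamma_F(1-\partial_k^2-2\sech^2k)$, which has a gap $\gamma_F$ above its zero mode. The constant trial functions are then asymptotically exact, and $R={\cal R}(\bar W)$. At $\delta=0$ we have $\bar W=\pi^2X_0/9$, and the choice $\Gamma=\pi X_0/3$ saturates the bound. In the tails $\bar W/X_0\to1$. The peak thus measures the harmonic mean of $D$ and the tails its arithmetic mean, so no single added rate describes the line exactly.

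We next consider the weak-field Hall coefficient. At $B=0$, transposing $K+L$ is equivalent to reversing the sign of $g_y$. Differentiating Eq.~(\ref{kin}) with respect to $\omega_c$ therefore gives the exact relation
\begin{equation}
R_H=\frac1{ne}\,\frac{\langle g_0^2+g_z^2+g_x^2-g_y^2\rangle}{\langle g_0\rangle^2},
\label{hallexact}
\end{equation}
where ${\bf g}$ is the zero-field solution. The first approximant of Eq.~(\ref{ladder}), $Z_0=K+Y_1$, gives $R={\cal R}(X_0)$ and
\begin{equation}
R_H\simeq\frac1{ne}\left\{1+\frac{\Gamma'^2}{(\Gamma+X_0)^2}
\left[1+\Delta^2\frac{\delta^2-\bar D^2}{(\delta^2+\bar D^2)^2}\right]\right\},\qquad
\bar D=\tau^{-1}+\gamma_\perp .
\label{hall}
\end{equation}
This expression is exact to first order in $L$ for any $M$, because the solution without collisions is constant in $x$. For $L=0$ and short range disorder, $\bar D=\Gamma$, it reduces to the Hall formula of Ref.~\cite{Berk94}. We have not proved an analogue of the uniform bound (\ref{main}) for Eq.~(\ref{hall}), and for strong collisions Eq.~(\ref{ladder}) should be used.

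The only negative term in Eq.~(\ref{hallexact}) comes from $g_y$, the component that describes the tunneling current. A value $R_H<1/ne$, which the classical two-band model of electrons cannot produce, is thus a signature of interwell coherence. According to Eq.~(\ref{hall}), the Hall coefficient at resonance crosses $1/ne$ when $\tau^{-1}+\gamma_\perp=\Delta$.

Finally we discuss the experiments. Those of Refs.~\cite{Berk95,Slutzky} suppress the RR by an in-plane field $B_\parallel$, which replaces $\delta$ by $\delta+evB_\parallel d\cos\theta$. Our bounds cover this case for uncorrelated disorder, when the deflection in e--e collisions, and hence drag, is negligible. Then $D$ and $W$ act at each $\theta$ separately, while $L_0$ and $L_z$ annihilate every function of $\theta$ alone. The proof of Eq.~(\ref{bounds}) goes through with such functions in place of constants. The resistance along or across the field therefore lies between two solutions of the elastic problem. In both, the coherence decay rate $\tau^{-1}$ is replaced by $(\bar D\tilde D)^{1/2}$, and $\Delta^2$ is multiplied by $(\bar D/\tilde D)^{\pm1/2}$, a factor between $3/\pi$ and $\pi/3$.

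This supports the practice of fitting the data to elastic line shapes, but it changes the meaning of the fitted rate. In Ref.~\cite{Berk95} the second well was taken to multiply the single-well e--e rate by a factor greater than one. By Eq.~(\ref{rates}) it multiplies the leading logarithm of the thermally averaged rate by $\eta^2<1$. The structure of Ref.~\cite{Berk94} has $d\approx180$~\AA\ and $\kappa d\approx4$, so $\eta^2\approx0.6$. That structure also has $\kappa\sim k_F$ and $\tau^{-1}\approx15$~K. It lies outside the high-density limit, and satisfies Eq.~(\ref{regime}) only marginally, so we do not claim to account for its measured broadening $3.0\,T^2/\epsilon_F$. The dependence on $d$ in Eq.~(\ref{rates}) could be tested in cleaner and denser structures with different well separations.

\end{document}
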